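# A short proof of the uniform particle approximation of the 2D Navier–Stokes equations with vorticity creation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grotto, Luongo and Maurelli proved that a system of reflected stochastic vortices, with particles created at the boundary, approximates the two-dimensional vorticity equation with Neumann data in strong norms. We give a short proof. It combines one $L^2$ bound on a residual with one linear, pathwise Gronwall inequality. It needs no tightness argument, no a priori moment bound on the particle density, and no maximal inequality for stochastic convolutions. It also gives almost sure convergence and the optimal rate in Hölder norms.

## 1. Introduction

### The equation

Let $D\subset\mathbb R^2$ be a bounded smooth domain whose boundary is parametrized by a diffeomorphism $\Gamma:\mathbb R/\mathbb Z\to\partial D$. Let $\mathbf n$ be the outward normal, $\sigma$ the arclength measure, and $\nu>0$. Let $A=\nu\Delta$, with domain $\mathcal D(A)=\{\phi\in H^2(D):\partial_{\mathbf n}\phi=0\}$. Write $P_t=e^{tA}$, and let $p_t(x,y)$ be its kernel. The space $\mathcal H^{\eta,p}$ is the domain of $(I-A)^{\eta/2}$ in $L^p(D)$. The Biot–Savart operator is $K[f]=\nabla^\perp(-\Delta_{\rm Dir})^{-1}f$.

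Given a Lipschitz function $\omega_0$ on $\bar D$ and a bounded Borel function $g$ on $[0,1]\times\partial D$, consider

$$\partial_t\omega+K[\omega]\cdot\nabla\omega=\nu\Delta\omega,\qquad \partial_{\mathbf n}\omega=g,\qquad \omega|_{t=0}=\omega_0. \tag{1}$$

We collect the data in one measure on $[0,1]\times\bar D$:

$$\lambda=\delta_0(ds)\,\omega_0(x)\,dx+\nu g_s(x)\,ds\,\sigma(dx),\qquad \Lambda_t(\phi)=\int_{[0,t]\times\bar D}\phi(x)\,\lambda(ds,dx).$$

A *weak solution* is a bounded measurable map $\omega:[0,1]\to L^2(D)$ such that, for all $t\in[0,1]$ and $\phi\in\mathcal D(A)$,

$$\langle\omega_t,\phi\rangle=\Lambda_t(\phi)+\int_0^t\langle\omega_s,A\phi+u_s\cdot\nabla\phi\rangle\,ds,\qquad u_s=K[\omega_s]. \tag{2}$$

### The particles

Assume $\omega_0,g\ge0$; signed data are treated in Section 6. For $n\ge1$, particle $i$ has a birth time $t_i$, a birthplace $\zeta_i$ and a cell $Q_i$. There are two kinds of particles.

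- *Initial particles:* $t_i=0$, $\zeta_i\in n^{-1}\mathbb Z^2\cap D$, and $Q_i=\{0\}\times\big((\zeta_i+[-\frac1{2n},\frac1{2n}]^2)\cap D\big)$.
- *Boundary particles:* $t_i=\frac{2j-1}{2n}$, $\zeta_i=\Gamma(\frac kn)$, and $Q_i=(\frac{j-1}n,\frac jn]\times\Gamma\big([\frac{2k-1}{2n},\frac{2k+1}{2n}]\big)$, where $1\le j,k\le n$.

The weight of particle $i$ is $w_i=\lambda(Q_i)$. Fix $\varepsilon\in(0,1]$ and $M>0$. Let $F(v)=\frac v{|v|}(|v|\wedge M)$ be the projection onto the disc of radius $M$. Set

$$S_t=\sum_{t_i\le t}w_i\delta_{X_i(t)},\qquad \omega^n_t=P_\varepsilon S_t,\qquad b_t=F(K[\omega^n_t]).$$

Here $X_i(t_i)=\zeta_i$, and for $t\ge t_i$ the particle moves in $\bar D$ according to

$$dX_i=b_t(X_i)\,dt+\sqrt{2\nu}\,dB_i-\mathbf n(X_i)\,dL_i .$$

The $B_i$ are independent Brownian motions, and $L_i$ increases only when $X_i\in\partial D$. For fixed $n$ and $\varepsilon$ the drift is bounded and Lipschitz in the positions. The system is therefore well posed by [LS, Sz], applied between birth times.

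This is the model of [GLM], up to one normalization. In the first arXiv version of [GLM], whose numbering we follow, the boundary weights are $\int_{Q_i}g$, while the source in the weak formulation is $\nu g$. Taking $\phi=1$ shows that the two must match, so we put $\nu$ in the weights. For the weights as printed there, apply our results with $g/\nu$ in place of $g$.

### Known results

Jourdain and Méléard [JM] proved propagation of chaos towards (1) for a related system with random births. Flandoli, Leimbach and Olivera [FLO] introduced a semigroup method for proving uniform convergence of smoothed empirical measures. Flandoli, Olivera and Simon [FOS] applied it to the vorticity equation in the plane. For the model above, the best result I know is the following.

**Theorem A** (Grotto–Luongo–Maurelli [GLM, Theorem 3.4]). *Let $p>2$ and $2/p<\eta<\alpha<1$. Let $\varepsilon(n)\to0$ with $\varepsilon(n)\gtrsim n^{-1/2}$. There is $M$, depending only on the data, such that $\omega^n$ converges to the unique weak solution of (1) in probability in the Skorokhod space $\mathbb D([0,1];\mathcal H^{\eta,p})$.*

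I know of no proof other than that of [GLM]. It estimates the initial term, the boundary term and a stochastic convolution separately in $\mathcal H^{\alpha,p}$. It then proves moment bounds and increment bounds at stopping times, applies Aldous' criterion and Skorokhod's representation theorem, and identifies the limit.

For particles in $\mathbb R^d$ without creation, Olivera, Richard and Tomašević [ORT] replaced compactness by a direct comparison of mild formulations. They obtained rates in $L^1\cap L^r$, using a fine analysis of stochastic convolutions. We borrow their idea of direct comparison.

### What is new

**Theorem 1.** *Let $\omega_0\ge0$ be Lipschitz and $g\ge0$ be bounded and Borel. Equation (1) has a unique weak solution $\omega$, and $\omega\in C([0,1];C^\beta(\bar D))$ for every $\beta\in(0,1)$. Fix $M\ge\sup_t\|K[\omega_t]\|_\infty$.*

*(i) For $\beta\in(0,1)$ and $q\in[2,\infty)$ there is $C$ such that, for all $n\ge1$ and $\varepsilon\in(0,1]$,*

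$$\Big(\mathbb E\sup_{t\le1}\|\omega^n_t-\omega_t\|_{C^\beta}^q\Big)^{1/q}\le C\,\varepsilon^{(1-\beta)/2}\Big(1+\frac1{n\varepsilon^2}\Big).$$

*(ii) If $\varepsilon(n)\to0$ and $\varepsilon(n)\gtrsim n^{-1/2}$, then $\sup_{t\le1}\|\omega^n_t-\omega_t\|_{\mathcal H^{\eta,p}}\to0$ almost surely, for all $\eta\in(0,1)$ and $p\in(1,\infty)$.*

Uniform convergence implies Skorokhod convergence, so (ii) contains Theorem A in its full range. We do not need $D$ to be convex, which is used in [GLM, Lemmas 4.1 and 4.2].

The proof is short for three reasons.

1. The initial error, the boundary error and the noise form a single residual, which we estimate only in $L^2$. A deterministic integration by parts then does all the smoothing (Lemma 3).
2. Derivatives of the heat kernel are dominated by the heat kernel at a later time. Since $S_t\ge0$, this bounds the nonlinear terms containing $S_t$ in terms of $\|\omega^n_t\|_\infty$ (Lemma 4).
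3. If $E$ is the error, then $\|\omega^n\|_\infty\le C+E$ and $\|b-u\|_\infty\le\min(2M,CE)$. The product is at most a constant times $E$. The error inequality is thus linear and closes path by path, with no a priori bound on $\omega^n$.

No result of [GLM] is used. The facts needed about the limit equation are proved in Lemma 2.

## 2. Classical tools

Fix $\beta\in(0,1)$ and put

$$\gamma=\frac{1+\beta}2\in\Big(\frac12,1\Big).$$

We write $\|\cdot\|_q$ for the $L^q(D)$ norm. Constants may depend on $D,\Gamma,\nu,\omega_0,g,M$ and the exponents. They never depend on $n$, $\varepsilon$, time or the sample point.

**Heat kernel.** The kernel $p_t$ is symmetric, Markovian and smooth on $(0,\infty)\times\bar D^2$. There are $\kappa,\kappa'>0$ such that, for $0<t\le2$ and $k=0,1,2$,

$$|\nabla_y^kp_t(x,y)|\le Ct^{-1-k/2}e^{-\kappa|x-y|^2/t},\qquad p_t(x,y)\ge C^{-1}t^{-1}e^{-\kappa'|x-y|^2/t}.$$

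See [EI] or [Mo] for the upper bounds, and also [WY, Theorem 1.1] for $k=1$. See [GS] or [CK] for the lower bound.

By the semigroup property, $\min p_t$ is nondecreasing in $t$ and $\max p_t$ is nonincreasing. So the lower bound holds for all $t>0$, and $p_t\le C(1+1/t)$. With $c=\max(2,\kappa'/\kappa)$ we obtain

$$|\nabla^k_yp_t(x,y)|\le Ct^{-k/2}\,p_{ct}(x,y)\qquad(0<t\le2,\ k=0,1,2). \tag{3}$$

For a vector-valued measure or function $m$, define

$$T_tm(x)=\int_{\bar D}\nabla_yp_t(x,y)\cdot m(dy).$$

The semigroup property, (3) and Green's formula give, respectively,

$$P_sT_t=T_{s+t},\qquad |T_tm|\le Ct^{-1/2}P_{ct}|m|,\qquad AP_t\psi=-\nu T_t\nabla\psi. \tag{4}$$

Here $0<t\le2$ and $\psi$ is any Lipschitz function. It needs no boundary condition, because $p_t(x,\cdot)$ satisfies the Neumann condition.

The usual smoothing estimates follow. For $1\le a\le q\le\infty$ and bounded $t$, the bound on $p_t$ gives $\|P_t\|_{L^a\to L^q}\le Ct^{1/q-1/a}$. By (3) and symmetry, $\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$. Hence $\|P_t\|_{L^\infty\to C^\beta}\le Ct^{-\beta/2}$, and $AP_t=-\nu T_{t/2}\nabla P_{t/2}$ has norm at most $C/t$ on $L^\infty$. Composing these bounds gives, for $0<t\le2$,

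$$\|T_tm\|_q\le Ct^{-\frac12+\frac1q-\frac1a}\|m\|_a,\qquad \|T_tm\|_{C^\beta}\le Ct^{-\gamma}\|m\|_\infty, \tag{5}$$

$$\|P_tf\|_{C^\beta}+t\|AP_tf\|_{C^\beta}\le Ct^{-\frac\beta2-\frac1a}\|f\|_a. \tag{6}$$

**Biot–Savart operator.** The field $K[f]$ is divergence free and tangent to $\partial D$. The $W^{2,q}$ and Schauder estimates for the Dirichlet problem [GT, Chapters 6 and 9], with the Sobolev embeddings, show that $K$ is compact on $L^2$ and that

$$\|K[f]\|_6\le C\|f\|_2,\qquad \|K[f]\|_\infty\le C\|f\|_4,\qquad \|K[f]\|_{C^1}\le C\|f\|_{C^\beta}. \tag{7}$$

**Gronwall's inequality.** Let $E\ge0$ be bounded and measurable on $[0,1]$, and let $0\le\theta<1$. If $E_t\le a+C\int_0^t(t-s)^{-\theta}E_s\,ds$ for all $t$, then $\sup E\le C'a$, where $C'$ depends only on $C$ and $\theta$. Indeed, choose $\mu$ with $C\int_0^\infty r^{-\theta}e^{-\mu r}dr\le\frac12$. Then $\sup_te^{-\mu t}E_t\le2a$.

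## 3. The limit equation

**Lemma 2.** *For data of any sign, (1) has a unique weak solution. It belongs to $C([0,1];C^\beta(\bar D))$, and*

$$\sup_{t\le1}\|P_\varepsilon\omega_t-\omega_t\|_{C^\beta}\le C\varepsilon^{1-\gamma}\qquad(0<\varepsilon\le1). \tag{8}$$

*Proof. Existence.* We use Galerkin's method. Let $(\varphi_j)$ be an orthonormal basis of eigenfunctions of $A$. Let $\omega^{(k)}\in\operatorname{span}(\varphi_1,\dots,\varphi_k)$ solve (2) for test functions in that span. The transport term drops out of the energy identity, so the trace inequality gives

$$\tfrac12\tfrac d{dt}\|\omega^{(k)}\|_2^2=-\nu\|\nabla\omega^{(k)}\|_2^2+\nu\int_{\partial D}g\,\omega^{(k)}d\sigma\le C(1+\|\omega^{(k)}\|_2^2).$$

Thus $\omega^{(k)}$ exists on $[0,1]$ and is bounded in $L^2$, uniformly in $k$. Each coefficient $\langle\omega^{(k)}_t,\varphi_j\rangle$ is then Lipschitz in $t$, uniformly in $k$. Along a subsequence, $\omega^{(k)}_t\to\omega_t$ weakly in $L^2$ for every $t$, and so $K[\omega^{(k)}_t]\to K[\omega_t]$ strongly. Dominated convergence gives (2) for each $\varphi_j$, and density gives it on $\mathcal D(A)$.

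*Boundedness.* Let $\omega$ be any weak solution. We claim that

$$\omega_t=P_t\omega_0+\int_0^tf_{t-s,s}\,ds,\qquad f_{r,s}=\nu P_r(g_s\sigma)+T_r(u_s\omega_s). \tag{9}$$

The trace inequality and (3) give

$$\|P_r(g_s\sigma)\|_\infty\le C\sup_x\|p_r(x,\cdot)\|_{W^{1,1}(D)}\le Cr^{-1/2}.$$

By (7), $u_s\omega_s$ is bounded in $L^{3/2}$, so (5) gives $\|f_{r,s}\|_4\le Cr^{-11/12}$. The integral in (9) therefore converges in $L^4$. Solving the scalar equation (2) with $\phi=\varphi_j$ shows that both sides of (9) have the same coefficients. This proves (9), and shows that $\omega$ is bounded in $L^4$.

Now (7) shows that $u_s\omega_s$ is bounded in $L^4$. Hence $\|f_{r,s}\|_\infty\le Cr^{-3/4}$, and $\omega$ is bounded. It follows that $\|f_{r,s}\|_\infty\le Cr^{-1/2}$.

*Uniqueness.* By (9), (5) and (7), the difference $d$ of two solutions satisfies $\|d_t\|_\infty\le C\int_0^t(t-s)^{-1/2}\|d_s\|_\infty ds$. So $d=0$.

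*Regularity.* By (4), we have $AP_{\tau+t}\omega_0=-\nu T_{\tau+t}\nabla\omega_0$ and $P_\tau f_{r,s}=P_{\tau+r/2}f_{r/2,s}$. For $0<\tau\le1$, formula (9) with (5) and (6) therefore gives

$$\|AP_\tau\omega_t\|_{C^\beta}\le C\tau^{-\gamma}+C\int_0^\infty(\tau+r)^{-1-\beta/2}r^{-1/2}\,dr\le C\tau^{-\gamma}.$$

Integrating over $\tau\in(0,\varepsilon)$ proves (8). Finally, $\omega$ is weakly continuous in $L^2$ by (2), and $P_\varepsilon:L^2\to C^\beta$ is compact. So $P_\varepsilon\omega\in C([0,1];C^\beta)$, and by (8) the same holds for $\omega$. ∎

## 4. Two estimates

The first estimate treats the initial data, the boundary creation and the noise together.

**Lemma 3.** *Put $m_s=b_sS_s-u_s\omega_s$. Almost surely, for all $t\in[0,1]$,*

$$\omega^n_t-P_\varepsilon\omega_t=Z_t+\int_0^tT_{t-s+\varepsilon}\,m_s\,ds, \tag{10}$$

*where $Z^*=\sup_{t\le1}\|Z_t\|_{C^\beta}$ satisfies $\|Z^*\|_{L^q(\Omega)}\le Cn^{-1}\varepsilon^{-1-\gamma}$ for every $q\in[2,\infty)$.*

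*Proof.* Let $h=\varepsilon/2$, and define $\Phi:\bar D\to L^2(D)$ by $\Phi(y)=p_h(\cdot,y)$. Since $\|p_t(\cdot,y)\|_2^2=p_{2t}(y,y)$, inequality (3) gives

$$\|\Phi(y)\|_2+\|\nabla\Phi(y)\|_2\le C/\varepsilon. \tag{11}$$

Any two points $y,y'\in\bar D$ are joined in $\bar D$ by a path of length at most $C|y-y'|$. So $\Phi$ is Lipschitz with constant $C/\varepsilon$.

Apply Itô's formula to $\phi(X_i)$, where $\phi=P_hf$ and $f$ runs over a countable dense subset of $L^2$. The reflection terms vanish because $\partial_{\mathbf n}\phi=0$. Sum with weights $w_i$ and subtract (2). For $v_t=P_h(S_t-\omega_t)$ this gives the following identity in $L^2$:

$$v_t=\int_0^t(Av_s+T_hm_s)\,ds+\xi_t. \tag{12}$$

The residual is

$$\xi_t=\Big(\sum_{t_i\le t}w_i\Phi(\zeta_i)-\Lambda_t(\Phi)\Big)+\sqrt{2\nu}\sum_iw_i\int_0^t\mathbf 1_{s\ge t_i}\nabla\Phi(X_i(s))\cdot dB_i(s).$$

The first term is a Riemann sum error. The cells overlap only in $\lambda$-null sets, and on $Q_i$ the space variable is within $C/n$ of $\zeta_i$. Up to a null set, $\bigcup_{t_i\le t}Q_i$ differs from $[0,t]\times\bar D$ only in two places: at time $0$ within distance $1/n$ of $\partial D$, and on $\partial D$ during a time interval of length at most $1/n$. Both have $\lambda$-measure at most $C/n$. The first term therefore has $L^2$ norm at most $C/(n\varepsilon)$.

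The second term is a continuous $L^2$-valued martingale. Since $w_i\le Cn^{-2}$ and $\sum_i w_i\le C$, its quadratic variation is at most

$$2\nu\sum_iw_i^2\,\sup_y\|\nabla\Phi(y)\|_2^2\le C(n\varepsilon)^{-2}.$$

The Burkholder–Davis–Gundy inequality for continuous Hilbert-valued martingales, $\mathbb E\sup_{t\le1}\|N_t\|^q\le C_q\,\mathbb E[N]_1^{q/2}$ [DZ, Chapter 4], now gives

$$\Big\|\sup_{t\le1}\|\xi_t\|_2\Big\|_{L^q(\Omega)}\le\frac C{n\varepsilon}. \tag{13}$$

For $q=2$, which suffices for Theorem A, this uses only Doob's inequality and Itô's isometry.

The rest is deterministic. By (12), $v-\xi$ is a Lipschitz $L^2$-valued path starting at $0$, and for almost every $s<t$,

$$\frac d{ds}\Big[P_{t-s+h}(v_s-\xi_s)\Big]=AP_{t-s+h}\,\xi_s+T_{t-s+\varepsilon}\,m_s.$$

Integrate over $[0,t]$. Since $P_hv_t=\omega^n_t-P_\varepsilon\omega_t$, we obtain (10) with

$$Z_t=P_h\xi_t+\int_0^tAP_{t-s+h}\,\xi_s\,ds.$$

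This integration by parts is a classical device for equations with additive noise; see [DZ]. By (6) with $a=2$,

$$Z^*\le C\Big(h^{-\gamma}+\int_h^\infty r^{-1-\gamma}dr\Big)\sup_t\|\xi_t\|_2\le C\varepsilon^{-\gamma}\sup_t\|\xi_t\|_2 .$$

Now use (13). ∎

The second estimate is deterministic. Part (a) is a pointwise form of the positivity argument in [GLM, Section 4.3].

**Lemma 4.** *Let $S\ge0$ be a finite measure on $\bar D$, let $V$ be a bounded Borel vector field, and let $\varepsilon\le r\le2$. Then:*

*(a)* $\ \|T_r(VS)\|_{C^\beta}\le Cr^{-\gamma}\,\sup|V|\;\|P_\varepsilon S\|_\infty$;

*(b)* $\ \|T_r(V(S-P_\varepsilon S))\|_{C^\beta}\le Cr^{-\gamma}\sqrt{\varepsilon/r}\;\|V\|_{C^1}\|P_\varepsilon S\|_\infty$, *if $V\in C^1(\bar D)$.*

*Proof.* Put $\rho=r/2$. Since $T_r=P_\rho T_\rho$, (6) gives $\|T_rm\|_{C^\beta}\le Cr^{-\beta/2}\|T_\rho m\|_\infty$. So it suffices to estimate $T_\rho$ pointwise. Since $c\ge2$, we have $c\rho\ge\varepsilon$, and hence

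$$0\le P_tS\le\|P_\varepsilon S\|_\infty\qquad\text{for all }t\ge c\rho. \tag{14}$$

By (4), $|T_\rho(VS)|\le C\rho^{-1/2}\sup|V|\,P_{c\rho}S$. With (14), this proves (a).

For (b), assume $\|V\|_{C^1}=1$. Fix $x$ and let $\psi(y)=V(y)\cdot\nabla_yp_\rho(x,y)$. By symmetry of $P_\varepsilon$,

$$T_\rho(V(S-P_\varepsilon S))(x)=\langle S,\psi-P_\varepsilon\psi\rangle.$$

By (3), $|\nabla\psi|\le C\rho^{-1}p_{c\rho}(x,\cdot)$. So (4) gives, everywhere on $\bar D$,

$$|\psi-P_\varepsilon\psi|=\nu\Big|\int_0^\varepsilon T_\tau\nabla\psi\,d\tau\Big|\le\frac C\rho\int_0^\varepsilon\tau^{-1/2}\,p_{c\rho+c\tau}(x,\cdot)\,d\tau.$$

Integrate against $S$ and use (14). The result is at most $C\rho^{-1}\sqrt\varepsilon\,\|P_\varepsilon S\|_\infty$, which proves (b). ∎

## 5. Proof of Theorem 1

The statements about $\omega$ are in Lemma 2. By that lemma and (7), $\|\omega_s\|_\infty+\|u_s\|_{C^1}\le C$.

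Let $E_t=\|\omega^n_t-\omega_t\|_{C^\beta}$. For fixed $n$ and $\varepsilon$ this is a bounded function of $t$, because $p_\varepsilon$ is smooth. The map $F$ is $1$-Lipschitz, and $F(u_s)=u_s$ by the choice of $M$. Hence

$$\|b_s-u_s\|_\infty\le\min(2M,CE_s),\qquad \|\omega^n_s\|_\infty\le C+E_s.$$

Multiplying these bounds gives

$$\|b_s-u_s\|_\infty\|\omega^n_s\|_\infty\le CE_s .$$

Now split

$$m_s=(b_s-u_s)S_s+u_s(S_s-P_\varepsilon S_s)+u_s(\omega^n_s-\omega_s).$$

Apply Lemma 4(a), Lemma 4(b) and (5) to the three terms, respectively. For $\varepsilon\le r\le2$ we get

$$\|T_rm_s\|_{C^\beta}\le Cr^{-\gamma}\Big(E_s+\sqrt{\varepsilon/r}\,(1+E_s)\Big)\le Cr^{-\gamma}E_s+C\sqrt\varepsilon\,r^{-\gamma-1/2}.$$

Insert this into (10) with $r=t-s+\varepsilon$. Since $\gamma>\frac12$, we have $\sqrt\varepsilon\int_\varepsilon^\infty r^{-\gamma-1/2}dr=C\varepsilon^{1-\gamma}$. Together with (8), this yields

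$$E_t\le Z^*+C\varepsilon^{1-\gamma}+C\int_0^t(t-s)^{-\gamma}E_s\,ds.$$

Gronwall's inequality gives, almost surely and with a deterministic constant,

$$\sup_{t\le1}E_t\le C\big(\varepsilon^{1-\gamma}+Z^*\big). \tag{15}$$

As $1-\gamma=(1-\beta)/2$, Lemma 3 proves (i).

If $\varepsilon(n)\gtrsim n^{-1/2}$, Lemma 3 gives $\mathbb E(Z^*)^q\le Cn^{-q(1-\beta)/4}$. This is summable in $n$ for large $q$, so $Z^*\to0$ almost surely. If also $\varepsilon(n)\to0$, then (15) gives $\sup_tE_t\to0$ almost surely.

Part (ii) follows by choosing $\beta\in(\eta,1)$ and using the standard embedding $C^\beta(\bar D)\hookrightarrow\mathcal H^{\eta,p}$. To check this embedding, recall the formula

$$(I-A)^{\eta/2}f=c_\eta\int_0^\infty t^{-1-\eta/2}(f-e^{-t}P_tf)\,dt,$$

valid on the domain of $A$ in $L^p$ [Y, IX.11]. For $f\in C^\beta$, the Gaussian upper bound gives $\|f-e^{-t}P_tf\|_\infty\le C\min(1,t^{\beta/2})\|f\|_{C^\beta}$, so the integral converges absolutely. Apply the formula to $P_sf$ and let $s\to0$. Since $(I-A)^{\eta/2}$ is closed, $\|f\|_{\mathcal H^{\eta,p}}\le C\|f\|_{C^\beta}$. ∎

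## 6. Complements

**Signed data.** The same proof gives [GLM, Theorem 6.1], with the conclusions of Theorem 1. There, two species of particles are built from the nonnegative data $(\omega_0^\pm,g^\pm)$, and both move with drift $b=F(K[\omega^{n,+}-\omega^{n,-}])$. The limit is the pair $(\omega^+,\omega^-)$ solving (2) with these data and the common velocity $u=K[\omega^+-\omega^-]$.

Lemma 2 applies to this pair. The energy identity holds for each component, and (7) bounds $u$ by the sum of the norms of the components. The difference $\omega^+-\omega^-$ is the weak solution of (1). Lemmas 3 and 4 apply to each species separately. Section 5 then applies with

$$E_t=\|\omega^{n,+}_t-\omega^+_t\|_{C^\beta}+\|\omega^{n,-}_t-\omega^-_t\|_{C^\beta},$$

because $\|b_s-u_s\|_\infty\le\min(2M,CE_s)$ still holds.

**The rate is optimal.** For $\varepsilon\gtrsim n^{-1/2}$, Theorem 1 gives the rate $\varepsilon^{(1-\beta)/2}$. This cannot be improved for the stated class of data. Take $0\le\omega_0\in C^2(\bar D)$ with $|\partial_{\mathbf n}\omega_0(x_0)|=1$ at some $x_0\in\partial D$.

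At time $0$ we have $\omega^n_0=P_\varepsilon\omega_0+P_h\xi_0$, with $\|\xi_0\|_2\le C/(n\varepsilon)\le C\varepsilon$. The Gaussian bounds give $\|\nabla^2P_h\xi_0\|_\infty\le C\varepsilon^{-3/2}\|\xi_0\|_2\le C\varepsilon^{-1/2}$. They also give

$$|\nabla^2P_\varepsilon\omega_0(x)|=\Big|\int_D\nabla_x^2p_\varepsilon(x,y)\,(\omega_0(y)-\omega_0(x))\,dy\Big|\le C\varepsilon^{-1/2}.$$

So $d=\omega^n_0-\omega_0$ satisfies $\|\nabla^2d\|_\infty\le C\varepsilon^{-1/2}$. Also $|\partial_{\mathbf n}d(x_0)|=1$, because $\partial_{\mathbf n}\omega_0^n=0$. For $s$ a small fixed multiple of $\sqrt\varepsilon$, Taylor's formula gives $|d(x_0-s\mathbf n)-d(x_0)|\ge s/2$. Hence $\|d\|_{C^\beta}\gtrsim\varepsilon^{(1-\beta)/2}$.
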